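\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=1.2in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Th}[1]{\|#1\|_{\mathrm{Th}}}
\newcommand{\Meas}[1]{\F[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
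\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\title[Profinite rigidity among lattices of $\mathrm{PSL}(2,\mathbb{C})$]{A short proof of profinite rigidity among lattices of $\mathrm{PSL}(2,\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu proved that a lattice $\Gamma$ in $\mathrm{PSL}(2,\mathbb{C})$ is determined among such lattices by its finite quotients, and that $\mathrm{Out}(\Gamma)\cong\mathrm{Out}(\widehat{\Gamma})$. We give a short proof of both statements, which treats uniform and non-uniform lattices together. It starts from Liu's theorem that profinite isomorphisms preserve the Thurston norm, and uses that norm to bound the support of a cocycle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

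\section{Introduction}

How much of a finitely generated group is visible in its finite quotients? To make the question precise, write $\mathcal{C}(\Gamma)$ for the set of isomorphism types of finite quotients of $\Gamma$.

\begin{definition}
A member $\Gamma$ of a class of finitely generated groups is \emph{profinitely rigid} among that class if every member $\Delta$ with $\mathcal{C}(\Delta)=\mathcal{C}(\Gamma)$ is isomorphic to $\Gamma$.
\end{definition}

This paper gives a new proof of the following theorem.

\begin{mainthm}[Xu \cite{Xu26}]\label{thmA}
If $\Gamma$ and $\Delta$ are lattices in $\PSL_2(\C)$ with $\mathcal{C}(\Gamma)=\mathcal{C}(\Delta)$, then $\Gamma\cong\Delta$.
\end{mainthm}

Before Xu's work, rigidity was known for particular lattices, such as the figure-eight knot group \cite{BR20} and the arithmetic examples of Bridson--McReynolds--Reid--Spitler \cite{BMRS20}. Liu \cite{Liu23} had shown that $\mathcal{C}(\Gamma)$ determines a lattice up to finitely many possibilities.

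The finite quotients of $\Gamma$ form an inverse system, whose limit is the \emph{profinite completion} $\widehat{\Gamma}$. Homomorphisms between profinite groups are understood to be continuous.

\begin{fact}[{\cite{DFPR82}}]\label{fact}
Finitely generated groups $\Gamma$ and $\Delta$ with $\mathcal{C}(\Gamma)=\mathcal{C}(\Delta)$ have isomorphic profinite completions.
\end{fact}

Our proof describes all isomorphisms between the completions of lattices, so it also gives the second main theorem of \cite{Xu26}.

\begin{mainthm}[Xu \cite{Xu26}]\label{thmB}
The natural map $\Out(\Gamma)\to\Out(\widehat{\Gamma})$ is bijective for every lattice $\Gamma$ in $\PSL_2(\C)$.
\end{mainthm}

We know of two earlier proofs, by Xu \cite{Xu26} and by Hou \cite{Hou26}. Both begin with Liu's theorem that a profinite isomorphism acts on first cohomology as a unit $\mu\in\widehat{\Z}^\times$ times an integral isometry of the Thurston norm. Both show that $\mu=\pm1$, which was also proved by Hanany \cite{Han26}. They then match the periodic trajectories of pseudo-Anosov flows, following Liu \cite{Liu23,Liu25}, and place one such trajectory on the fiber of a second fibration. From there Xu recovers a homeomorphism of the fiber by drilling and by the theory of character varieties, while Hou uses a completed square complex. Both reach non-uniform lattices through orbifold Dehn filling.

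We begin with the same theorem of Liu and need none of the subsequent steps. The other deep results we use are standard consequences of tameness and of the theorems of Agol and Wise. These inputs are stated in Section~\ref{sec:prelim}. No result of \cite{Xu26}, \cite{Hou26}, \cite{Han26} or \cite{Liu25} is assumed.

\subsection{Ingredients of the proof}
Regard two torsion-free lattices $\Gamma$ and $\Delta$ as dense subgroups of a common profinite completion $G$. The goal is to show that they are conjugate in $G$.

\subsubsection{Finitely supported cocycles}
Up to a constant that is uniform over all finite covers, the Thurston norm of a class is the least $\ell^1$-norm of a cocycle representing it (Proposition~\ref{prop:norm}). Liu's theorem therefore compares the sizes of cocycles for $\Gamma$ and for $\Delta$ at every finite level. In the limit, an integral cocycle that is finitely supported on $\Gamma$ becomes, modulo $2$ and up to a coboundary, finitely supported on $\Delta$ (Theorem~\ref{thm:transfer}). The unit $\mu$ disappears modulo $2$.

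\subsubsection{HNN-extensions}
We apply this to the cocycle that records paths in the Bass--Serre tree of a virtual retract $K$ of $\Gamma$. Apart from one degenerate case, it follows that $\Delta\cap\overline{K}$ is virtually conjugate into the group of \emph{finite} words in the stable letters and the closure of the base group (Theorem~\ref{thm:hnn}). If $K$ is free, that group is $K$ itself.

\subsubsection{From free subgroups to the lattice}
A non-abelian subgroup of $G$ fixes at most one point of $G/\Gamma$. So it suffices to conjugate into $\Gamma$ the finitely generated subgroups of a non-abelian normal subgroup, one at a time. We use this twice, for the kernels of a non-fibered class and of a fibered class. The intersection of these kernels is free, so the previous step applies to its finitely generated subgroups.

\subsection{Organization of the paper}
Section~\ref{sec:norm} compares the two norms, and Section~\ref{sec:prelim} collects the quoted results. The fixed point statement is proved in Section~\ref{sec:fixed}. Sections~\ref{sec:cocycles} and~\ref{sec:hnn} contain the main argument. Theorems~\ref{thmA} and~\ref{thmB} are deduced in Section~\ref{sec:genuine}.

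\section{Thurston norm and cocycles}\label{sec:norm}

From now on, \emph{lattice} means a lattice in $\PSL_2(\C)$. In this section, $\Gamma$ is a torsion-free lattice with a fixed finite generating set $S$.

\subsection{Thurston norm}
For a finite-index subgroup $\Lambda\le\Gamma$, let $M_\Lambda$ be the compact manifold obtained from $\HH/\Lambda$ by truncating the cusps, if there are any. For a compact surface $\Sigma$, let $\chi_-(\Sigma)$ be the sum of $|\chi|$ over the components with $\chi<0$. The \emph{Thurston norm} $\Th{\alpha}$ of $\alpha\in\Hom(\Lambda,\Z)=H^1(M_\Lambda;\Z)$ is the least value of $\chi_-$ on a properly embedded oriented surface dual to $\alpha$. Since $\HH/\Lambda$ is hyperbolic of finite volume, $\Th{\alpha}=0$ only for $\alpha=0$; see \cite[Theorem 1]{Thu86}.

\subsection{Cocycles}
We recall Shapiro's lemma in explicit form. Let $X$ be a finite transitive $\Gamma$-set, let $o\in X$ have stabilizer $\Lambda$, and let $R$ be $\Z$ or $\F$. Write $\langle m,x\rangle$ for the coefficient of $x\in X$ in $m\in R[X]$. A \emph{cocycle} is a map $c$ from $\Gamma$ to a $\Gamma$-module such that $c(gh)=c(g)+g\,c(h)$.

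Given a cocycle $c:\Gamma\to R[X]$, put $u(\gamma)=\langle c(\gamma),o\rangle$. Then
\begin{equation}\label{eq:shapiro}
\langle c(g),\gamma^{-1}o\rangle=u(\gamma g)-u(\gamma)\qquad(\gamma,g\in\Gamma).
\end{equation}
In particular, $\alpha=u|_\Lambda$ is a homomorphism, and
\begin{equation}\label{eq:primitive}
u(1)=0,\qquad u(\lambda\gamma)=\alpha(\lambda)+u(\gamma)\qquad(\lambda\in\Lambda,\ \gamma\in\Gamma).
\end{equation}
We say that $c$ \emph{represents} $\alpha$. Conversely, if $u$ satisfies \eqref{eq:primitive}, then \eqref{eq:shapiro} defines a cocycle representing $\alpha$. When $\alpha=0$, we can write $u(\gamma)=\langle m,\gamma^{-1}o\rangle$ with $m\in R[X]$, and then $c(g)=gm-m$. Hence two cocycles representing the same homomorphism differ by a coboundary.

For $R=\Z$, define
\[
|c|_S=\sum_{s\in S}\|c(s)\|_1=\sum_{\gamma\in\Lambda\backslash\Gamma}\ \sum_{s\in S}|u(\gamma s)-u(\gamma)|.
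\]

\subsection{Comparison of norms}
The next proposition is a combinatorial version of known comparisons between the Thurston norm and area; see Bergeron--\c{S}eng\"un--Venkatesh \cite{BSV16}, Brock--Dunfield \cite[Theorem 3.2]{BD17} and, for cusped manifolds, Han \cite{Han20}. We prove it with normal surfaces, Thurston's straightening of triangles, and Crofton's formula.

\begin{proposition}\label{prop:norm}
There is a constant $C=C(\Gamma,S)$ such that the following hold for every $(X,o)$ as above and every $\alpha\in\Hom(\Lambda,\Z)$.
\begin{enumerate}
\item Every cocycle $c:\Gamma\to\Z[X]$ representing $\alpha$ satisfies $\Th{\alpha}\le C|c|_S$.
\item Some cocycle $c:\Gamma\to\Z[X]$ representing $\alpha$ satisfies $|c|_S\le C\Th{\alpha}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Triangulate $M_\Gamma$, and choose one lift $v_i$ of each vertex to the universal cover. The $\Gamma$-orbits of edges have finitely many representatives $[v_i,wv_j]$, with $w\in\Gamma$. Let $u$ be the function associated with $c$. Put $f(\gamma v_i)=u(\gamma)$, and extend $f$ affinely over simplices. By \eqref{eq:primitive}, $f$ descends to a map $M_\Lambda\to\R/\Z$ inducing $\alpha$. The preimage of $1/2$ is a normal surface $\Sigma$ dual to $\alpha$.

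The number of vertices of $\Sigma$ on edges of type $[v_i,wv_j]$ is
\[
\sum_{\gamma\in\Lambda\backslash\Gamma}|u(\gamma w)-u(\gamma)|=\|c(w)\|_1\le \ell(w)\,|c|_S,
\]
where $\ell$ is word length. The valence of a vertex of $\Sigma$ is at most the largest number of triangles around an edge of $M_\Gamma$. So $\Sigma$ has at most $C|c|_S$ edges, with $C$ independent of $\Lambda$ and $c$. The number of edges bounds $\chi_-(\Sigma)$.

(2) Fix an open ball $B\subset\HH$ with pairwise disjoint $\Gamma$-translates. Fix a closed ball $B'$, of diameter $\rho$, containing $B$ and all $sB$ with $s\in S$. Truncate the cusps along a $\Gamma$-invariant family of disjoint closed horoballs missing $B'$.

Let $\Sigma\subset M_\Lambda$ be dual to $\alpha$ with $\chi_-(\Sigma)=\Th{\alpha}$. Components with $\chi\ge0$ are dual to classes of norm zero, so we discard them. Then $\Sigma$ can be cut into at most $5\Th{\alpha}$ triangles, using one vertex on each closed component and one on each boundary circle. Keeping the vertices fixed, homotope $\Sigma$ along geodesics in $\HH/\Lambda$ until every triangle is geodesic, possibly degenerate. Call the result $\Sigma'$. Its area is at most $5\pi\Th{\alpha}$. Horoballs are convex, so the boundary stays in the cusps during the homotopy. Thus $\alpha$ is still given by algebraic intersection with $\Sigma'$ on loops in the interior of $M_\Lambda$.

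Let $\Omega$ be the set of pairs $(x,y)\in\HH\times\HH$ with $d(x,y)\le\rho$. For a Borel subset $\tau$ of a geodesic plane, consider the volume of the set of $(x,y)\in\Omega$ such that the segment $[x,y]$ meets $\tau$. As a function of $\tau$, this is a locally finite measure invariant under isometries. Hence it equals $\kappa\operatorname{area}(\tau)$, where $\kappa$ depends only on $\rho$. Let $N(x,y)$ count, with multiplicity, the lifts of triangles of $\Sigma'$ that meet $[x,y]$. Summing over triangles gives
\[
\int_{\Lambda\backslash\Omega}N\le5\pi\kappa\Th{\alpha}.
\]
For each $s\in S\cup\{1\}$, the subsets $\gamma sB\times\gamma B$ of $\Omega$, with $\gamma\in\Gamma$, are pairwise disjoint. Therefore the function
\[
L(x,z)=\sum_{\gamma\in\Lambda\backslash\Gamma}\ \sum_{s\in S}\bigl(N(\gamma x,\gamma z)+N(\gamma sx,\gamma z)\bigr)
\]
has mean at most $C\Th{\alpha}$ on $B\times B$, where $C=10\pi\kappa|S|/\vol(B)^2$. Choose $(x,z)$ with $L(x,z)\le C\Th{\alpha}$, outside the null set on which one of the segments involved fails to be in general position with respect to the triangles.

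Map the Cayley graph of $\Gamma$ to $\HH$ by sending the vertex $\gamma$ to $\gamma x$, and the edge from $\gamma$ to $\gamma s$ to $[\gamma x,\gamma z]\cup[\gamma z,\gamma sx]$. The image lies in $\Gamma B'$, so it misses the horoballs. Let $u(\gamma)$ be the algebraic intersection number of an edge path from $1$ to $\gamma$ with the lift of $\Sigma'$. A path from $1$ to $\lambda\in\Lambda$ projects to a loop in $M_\Lambda$, and so has intersection number $\alpha(\lambda)$. It follows that $u$ is well defined and satisfies \eqref{eq:primitive}. The associated cocycle has $|c|_S\le L(x,z)$.
\end{proof}

\section{Lattices and their profinite completions}\label{sec:prelim}

This section states the results that we quote. Our references for background are \cite{RZ10} on profinite groups and \cite{AFW15} on $3$-manifold groups.

\subsection{Profinite completion}
A lattice $\Gamma$ is finitely presented, residually finite and virtually torsion-free. We regard it as a subgroup of $\widehat{\Gamma}$, and a bar denotes closure. A homomorphism $\varphi$ from $\Gamma$ to a profinite group has a unique continuous extension $\widehat{\varphi}$ to $\widehat{\Gamma}$. The assignment $U\mapsto\Gamma\cap U$ is a bijection from the open subgroups of $\widehat{\Gamma}$ to the finite-index subgroups of $\Gamma$, and $U$ is the profinite completion of $\Gamma\cap U$. The closure of a cyclic subgroup $\langle a\rangle$ consists of the powers $a^e$ with $e\in\widehat{\Z}$.

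\subsection{Liu's theorem}
\begin{definition}
A \emph{lattice pair} in a profinite group $G$ is a pair $(\Gamma,\Delta)$ of subgroups, each isomorphic to a torsion-free lattice, whose inclusions induce isomorphisms $\widehat{\Gamma}\cong G\cong\widehat{\Delta}$.
\end{definition}

A lattice pair remains one if we exchange its members or conjugate one of them. If $U\le G$ is open, then $(\Gamma\cap U,\Delta\cap U)$ is a lattice pair in $U$.

\begin{theorem}[{Liu \cite[Theorems 1.2 and 1.3]{Liu23}}]\label{thm:liu}
Let $(\Gamma,\Delta)$ be a lattice pair. For every $\alpha\in\Hom(\Gamma,\Z)$, there are $\mu\in\widehat{\Z}^\times$ and $\beta\in\Hom(\Delta,\Z)$ such that $\widehat{\alpha}|_\Delta=\mu\beta$ and $\Th{\beta}=\Th{\alpha}$.
\end{theorem}

\subsection{Virtual specialization}
A subgroup $K\le\Gamma$ is a \emph{virtual retract} if it is a retract of a finite-index subgroup of $\Gamma$. In that case $K$ is finitely presented, and, by composing with the retraction, every homomorphism $\varphi:K\to\Z$ extends continuously to $\widehat{\varphi}:\overline{K}\to\widehat{\Z}$. A finitely generated subgroup $K$ is a \emph{virtual fiber} if there are finite-index subgroups $K_1\le K$ and $\Gamma_1\le\Gamma$ with $K_1\trianglelefteq\Gamma_1$ and $\Gamma_1/K_1\cong\Z$.

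\begin{theorem}\label{thm:special}
Let $\Gamma$ be a torsion-free lattice.
\begin{enumerate}
\item Some finite cover of $M_\Gamma$ fibers over the circle, and some finite-index subgroup of $\Gamma$ surjects onto a non-abelian free group.
\item Every finitely generated subgroup of $\Gamma$ is geometrically finite or a virtual fiber. Geometrically finite subgroups are virtual retracts.
\item Elements of $\Gamma$ that are conjugate in $\widehat{\Gamma}$ are conjugate in $\Gamma$. The centralizer in $\widehat{\Gamma}$ of an element of $\Gamma$ is the closure of its centralizer in $\Gamma$.
\end{enumerate}
\end{theorem}

For (1), see Agol \cite{Ago08,Ago13} and Wise \cite{Wis21}. The dichotomy in (2) is the tameness theorem \cite{Ago04,CG06} together with Canary's covering theorem \cite{Can96}. The retractions come from virtual compact specialness \cite{Ago13,Wis21}, by Haglund \cite{Hag08} and Chesebro--DeBlois--Wilton \cite[Theorem 1.3]{CDW12}. Item (3) is \cite[Theorem 1.3]{HWZ13}, applied to all finite-index subgroups, together with \cite[Corollary 12.3]{Min12}.

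We also use a classical fact. A non-abelian subgroup $D$ of a torsion-free lattice is non-elementary, so it contains two loxodromic elements without a common fixed point. High powers of any two such elements freely generate a Schottky group, which is geometrically finite. In particular, $[D,D]$ and all finite-index subgroups of $D$ are non-abelian.

\section{Centralizers and fixed points}\label{sec:fixed}

A subgroup of $\widehat{\Gamma}$ is conjugate into $\Gamma$ exactly when it fixes a point of the coset set $\widehat{\Gamma}/\Gamma$. In this section we show that, for a non-abelian subgroup, that point is unique. The argument is a variant of Xu's proof that $\Gamma$ is its own normalizer in $\widehat{\Gamma}$ \cite[Section 5]{Xu26}.

\begin{proposition}\label{prop:unique}
Let $\Gamma$ be a torsion-free lattice and let $g\in\widehat{\Gamma}$. If $\Gamma\cap g^{-1}\Gamma g$ is non-abelian, then $g\in\Gamma$. Equivalently, a non-abelian subgroup of $\widehat{\Gamma}$ fixes at most one point of $\widehat{\Gamma}/\Gamma$.
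\end{proposition}

\begin{proof}
Choose loxodromic elements $x_1,x_2\in\Gamma\cap g^{-1}\Gamma g$ without a common fixed point. The centralizer of $x_i$ in $\Gamma$ is an infinite cyclic group $\langle y_i\rangle$. Since $gx_ig^{-1}\in\Gamma$, Theorem~\ref{thm:special}(3) gives $g\in\Gamma\,\overline{\langle y_i\rangle}$ for $i=1,2$. Choose powers $z_i$ of $y_i$ that freely generate a Schottky group $F$. As $\overline{\langle y_i\rangle}=\langle y_i\rangle\overline{\langle z_i\rangle}$, we can write
\[
g=\gamma_1z_1^{e_1}=\gamma_2z_2^{e_2},\qquad \gamma_i\in\Gamma,\quad e_i\in\widehat{\Z}.
\]
By Theorem~\ref{thm:special}(2), a finite-index subgroup $\Gamma_0\le\Gamma$ retracts onto $F$. So there is $\alpha\in\Hom(\Gamma_0,\Z)$ with $\alpha(z_1)=1$ and $\alpha(z_2)=0$. The element $w=z_1^{e_1}z_2^{-e_2}=\gamma_1^{-1}\gamma_2$ lies in $\overline{\Gamma_0}\cap\Gamma=\Gamma_0$. Hence $e_1=\widehat{\alpha}(w)\in\Z$, and $g\in\Gamma$.
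\end{proof}

\begin{corollary}\label{cor:fixed}
Let $(\Gamma,\Delta)$ be a lattice pair in $G$, and let $D\le\Delta$ be non-abelian. Each of the following implies that $D$ has a fixed point in $G/\Gamma$.
\begin{enumerate}
\item Some non-abelian normal subgroup of $D$ has a fixed point.
\item Some finite-index subgroup of $D$ has a fixed point.
\item Every finitely generated non-abelian subgroup of $D$ has a fixed point.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $D$ preserves the fixed set of the normal subgroup, which is a single point. For (2), apply (1) to the normal core. For (3), choose non-commuting $a,b\in D$. For every $d\in D$, the fixed point of $\langle a,b,d\rangle$ is the unique fixed point of $\langle a,b\rangle$.
\end{proof}

\section{Finitely supported cocycles}\label{sec:cocycles}

In this section we combine Liu's theorem for all open subgroups into one statement about cocycles.

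\subsection{Measures}
Let $X=\varprojlim X_i$ be a profinite space, written as an inverse limit of finite quotients. Put $\Meas{X}=\varprojlim\F[X_i]$. Its elements, called \emph{measures}, are the finitely additive $\F$-valued functions on the clopen subsets of $X$. Measures push forward under continuous maps.

The \emph{support} $\supp\nu$ of a measure $\nu$ is the closed set of points all of whose neighbourhoods contain a clopen set of measure $1$. By compactness, $\nu$ vanishes on every clopen set disjoint from its support. So the measures with finite support are the finite sums of point masses. They form the subspace $\F[X]\subseteq\Meas{X}$.

\begin{lemma}\label{lem:bounded}
If the image of $\nu\in\Meas{X}$ in every $\F[X_i]$ has at most $n$ non-zero coefficients, then $\nu\in\F[X]$.
\end{lemma}

\begin{proof}
If the support had $n+1$ points, there would be $n+1$ disjoint clopen sets of measure $1$. All of them are pulled back from a single $X_i$, a contradiction.
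\end{proof}

\subsection{Transfer between the two lattices}
Let $(\Gamma,\Delta)$ be a lattice pair in $G$, and let $X=G/P$ for a closed subgroup $P$. Let $c:\Gamma\to\Z[X]$ be a cocycle, where $\Z[X]$ is the free abelian group on the set $X$. The homomorphism $\gamma\mapsto(c(\gamma)\bmod2,\ \gamma)$ from $\Gamma$ to the profinite group $\Meas{X}\rtimes G$ extends to $G$. Thus $c\bmod2$ extends to a continuous cocycle $\widetilde{c}:G\to\Meas{X}$.

\begin{theorem}\label{thm:transfer}
In this setting, there is $m\in\Meas{X}$ such that
\[
\widetilde{c}(\delta)+\delta m-m\in\F[X]\qquad\text{for all }\delta\in\Delta.
\]
\end{theorem}

\begin{proof}
Fix finite generating sets $S$ of $\Gamma$ and $T$ of $\Delta$. Let $C$ be an integer that serves in Proposition~\ref{prop:norm} for both, and put $n=C^2\sum_{s\in S}\|c(s)\|_1$.

We have $X=\varprojlim G/U$, where $U$ runs over the open subgroups containing $P$. By density, $\Gamma$ and $\Delta$ act transitively on $G/U$. The stabilizers of the base point $o=U$ are $\Gamma\cap U$ and $\Delta\cap U$. Let $c_U$ and $\widetilde{c}_U$ be the push-forwards of $c$ and $\widetilde{c}$ to $G/U$.

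The cocycle $c_U$ represents some $\alpha\in\Hom(\Gamma\cap U,\Z)$. Theorem~\ref{thm:liu}, applied in $U$, gives $\widehat{\alpha}|_{\Delta\cap U}=\mu\beta$ with $\Th{\beta}=\Th{\alpha}$. By Proposition~\ref{prop:norm}, $\beta$ is represented by a cocycle $b_U:\Delta\to\Z[G/U]$ with
\[
|b_U|_T\le C\Th{\beta}=C\Th{\alpha}\le C^2|c_U|_S\le n.
\]
The last inequality holds because push-forward does not increase $\ell^1$-norms.

The continuous function $g\mapsto\langle\widetilde{c}_U(g),o\rangle$ agrees with $\widehat{\alpha}\bmod2$ on $\Gamma\cap U$, and hence on $U$. Since $\mu\equiv1\pmod2$, both $\widetilde{c}_U|_\Delta$ and $b_U\bmod2$ represent $\beta\bmod2$. They therefore differ by a coboundary, and the finite set
\[
\mathcal{M}_U=\bigl\{m\in\F[G/U]\ :\ |\supp(\widetilde{c}_U(t)+tm-m)|\le n\text{ for all }t\in T\bigr\}
\]
is non-empty. Push-forward does not increase the size of a support, so the sets $\mathcal{M}_U$ form an inverse system. Its limit is non-empty; let $m\in\Meas{X}$ belong to it. By Lemma~\ref{lem:bounded}, the cocycle $\delta\mapsto\widetilde{c}(\delta)+\delta m-m$ takes values in $\F[X]$ on $T$, and hence on all of $\Delta$.
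\end{proof}

\section{HNN-extensions}\label{sec:hnn}

Let $(\Gamma,\Delta)$ be a lattice pair in $G$, and let $K$ be a virtual retract of $\Gamma$. Suppose that $K$ is an HNN-extension with base group $A$ and stable letters $t_1,\dots,t_k$, where $k\ge1$:
\[
K=\langle A,t_1,\dots,t_k\mid t_j^{-1}ht_j=\sigma_j(h),\ h\in H_j\rangle.
\]
Here $H_j\le A$, and $\sigma_j:H_j\to A$ is injective. Define $\varphi:K\to\Z$ by $\varphi(A)=0$ and $\varphi(t_j)=1$. Let $K^+\le\overline{K}$ be the subgroup generated \emph{as an abstract group} by $\overline{A}$ and $t_1,\dots,t_k$. This section proves the following alternative.

\begin{theorem}\label{thm:hnn}
Either $\overline{A}$ has finite index in the kernel of $\widehat{\varphi}:\overline{K}\to\widehat{\Z}$, or some finite-index subgroup of $\Delta\cap\overline{K}$ is conjugate into $K^+$ by an element of $\overline{K}$.
\end{theorem}

The proof takes place on the completed Bass--Serre tree familiar from profinite group theory \cite{Rib17}, although it uses none of the theory of profinite trees. Almost invariant measures play a role like that of almost invariant sets in the Stallings--Dunwoody theory of ends \cite{DD89}.

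\subsection{Almost invariant measures}
\begin{lemma}\label{lem:almost}
Let $\theta:G\to\widehat{\Z}$ be the extension of a non-zero homomorphism $\Gamma\to\Z$. Let $P$ be a closed subgroup of infinite index in $\ker\theta$, and put $V=G/P$. If $\nu\in\Meas{V}$ satisfies $\delta\nu-\nu\in\F[V]$ for all $\delta\in\Delta$, then $\nu\in\F[V]$.
\end{lemma}

\begin{proof}
By density, there is $a\in\Delta$ with $\theta(a)\ne0$. By Theorem~\ref{thm:liu}, $\theta(a)$ is a unit times a non-zero integer. The map $\theta$ descends to $V$, where $\theta(gv)=\theta(g)+\theta(v)$. Consider the closed set
\[
Y=\overline{\langle a\rangle}\cdot\supp(a\nu-\nu).
\]
It is a finite union of $\overline{\langle a\rangle}$-orbits. On each orbit $\theta$ is injective, because $\theta(a^ev)=e\,\theta(a)+\theta(v)$ and $\theta(a)$ is not a zero divisor. So $Y$ contains only finitely many points of the infinite set $(\ker\theta)/P$. In particular, $Y\ne V$.

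We claim that $\supp\nu\subseteq Y$. Let $W$ be a clopen set disjoint from $Y$. All the translates $a^iW$, with $i\in\Z$, miss $\supp(a\nu-\nu)$. Thus $\nu(a^iW')=\nu(W')$ for every clopen $W'\subseteq W$. The stabilizer of a clopen set is open, so $a^nW=W$ for some $n\ge1$. Let $q$ be the power of $2$ with $n\theta(a)\equiv q\pmod{2q}$, and put
\[
W'=\bigl\{v\in W\ :\ \theta(v)\bmod2q\in\{0,1,\dots,q-1\}\bigr\}.
\]
Then $W$ is the disjoint union of $W'$ and $a^nW'$. Hence $\nu(W)=2\nu(W')=0$, which proves the claim.

For each $\delta\in\Delta$, the sets $\supp\nu$ and $\delta\supp\nu$ differ by finitely many points. So the closed set of accumulation points of $\supp\nu$ is invariant under $\Delta$, and by density under $G$. It lies in $Y\ne V$, and $G$ is transitive on $V$, so it is empty. Since $V$ is compact, $\supp\nu$ is finite.
\end{proof}

\subsection{The path cocycle}
\begin{proof}[Proof of Theorem~\ref{thm:hnn}]
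Assume that $\overline{A}$ has infinite index in $\ker\widehat{\varphi}$. Passing to an open subgroup of $G$ that contains $K$ does not change $\Delta\cap\overline{K}$. We may therefore assume that there is a retraction $r:\Gamma\to K$. Its extension $\widehat{r}:G\to\overline{K}$ is the identity on $\overline{K}$. Through $\widehat{r}$, the group $G$ acts transitively on each of the profinite spaces
\[
V=\overline{K}/\overline{A},\qquad E_j=\overline{K}/\overline{H_j}\quad(1\le j\le k).
\]
Put $E=\bigsqcup_jE_j$, and let $o\in V$ be the coset $\overline{A}$. Give $g\overline{H_j}\in E$ the endpoints $g\overline{A}$ and $gt_j\overline{A}$. The two endpoint maps $E\to V$ are continuous and equivariant. Let $\partial:\Meas{E}\to\Meas{V}$ be the difference of their push-forwards.

The same formulas without closures define the Bass--Serre tree of $K$. For $\gamma\in\Gamma$, regard the path in this tree from $A$ to $r(\gamma)A$ as an integral $1$-chain, and let $c(\gamma)$ be its image in $\Z[E]$. A finite chain in a tree is determined by its boundary, so $c$ is a cocycle. Its extension modulo $2$ satisfies
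\[
\partial\widetilde{c}(g)=go-o
\]
for $g\in\Gamma$, and by continuity for all $g\in G$.

Apply Theorem~\ref{thm:transfer} to each $E_j$. We obtain $m\in\Meas{E}$ such that $b(\delta)=\widetilde{c}(\delta)+\delta m-m$ lies in $\F[E]$ for all $\delta\in\Delta$. The measure $\nu=o+\partial m$ satisfies
\begin{equation}\label{eq:nu}
\nu(V)=1,\qquad\delta\nu-\nu=\partial b(\delta)\in\partial(\F[E])\quad(\delta\in\Delta).
\end{equation}
By Lemma~\ref{lem:almost}, with $\theta=\widehat{\varphi}\circ\widehat{r}$ and $P=\widehat{r}^{\,-1}(\overline{A})$, the measure $\nu$ is a finite sum of points of $V$.

We can now push $\nu$ forward along the equivariant map of sets $p:V\to\overline{K}/K^+$; no topology is needed on the target. The two endpoints of an edge have the same image under $p$, so $p_*$ vanishes on $\partial(\F[E])$. By \eqref{eq:nu}, $p_*\nu$ is a $\Delta$-invariant finite sum of cosets whose coefficients add up to $1$. Its support is a non-empty finite $\Delta$-invariant set. Hence a finite-index subgroup of $\Delta\cap\overline{K}$ fixes a coset $xK^+$. Since $\overline{K}$ acts by left multiplication, that subgroup lies in $xK^+x^{-1}$.
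\end{proof}

\section{Genuine isomorphisms}\label{sec:genuine}

Following \cite{Xu26}, call an isomorphism $\Phi:\widehat{\Gamma}\to\widehat{\Delta}$ \emph{genuine} if $\Inn_g\circ\Phi=\widehat{f}$ for some $g\in\widehat{\Delta}$ and some isomorphism $f:\Gamma\to\Delta$. By density, this holds exactly when $\Phi(\Gamma)$ is conjugate to $\Delta$. Theorems~\ref{thmA} and~\ref{thmB} will follow from the next statement and its proof.

\begin{theorem}\label{thm:genuine}
Every isomorphism between the profinite completions of two lattices is genuine.
\end{theorem}

\subsection{Absorbing subgroups}
Fix a lattice pair $(\Gamma,\Delta)$ in $G$.

\begin{definition}
A subgroup $K\le\Gamma$ is \emph{absorbing} if, for every conjugate $\Delta'$ of $\Delta$ in $G$, every non-abelian subgroup of $\Delta'\cap\overline{K}$ fixes a point of $G/\Gamma$.
\end{definition}

Since $(\Gamma,\Delta')$ is again a lattice pair, we write $\Delta$ for $\Delta'$ in the next two proofs.

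\begin{lemma}\label{lem:free}
A free virtual retract $K$ of $\Gamma$ is absorbing.
\end{lemma}

\begin{proof}
Let $D\le\Delta\cap\overline{K}$ be non-abelian. Then $K$ has rank at least $2$. View it as an HNN-extension of $A=1$, with a free basis as stable letters. Then $\ker\varphi$ is infinite and $K^+=K$. By Theorem~\ref{thm:hnn}, a finite-index subgroup of $D$ is conjugate into $K\le\Gamma$. Now apply Corollary~\ref{cor:fixed}(2).
\end{proof}

\begin{lemma}\label{lem:step}
Let $K$ be a virtual retract of $\Gamma$, and let $\varphi\in\Hom(K,\Z)$. If every finitely generated subgroup of $\ker\varphi$ is absorbing, then $K$ is absorbing.
\end{lemma}

\begin{proof}
The case $\varphi=0$ is trivial, so we may rescale $\varphi$ to be surjective. By Bieri--Strebel \cite[Theorem A]{BS78}, the finitely presented group $K$ is an HNN-extension with one stable letter $t$, where $\varphi(t)=1$, and a finitely generated base group $A\le\ker\varphi$. The subgroups
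\[
A_n=\langle t^iAt^{-i}:|i|\le n\rangle\qquad(n\ge0)
\]
are absorbing by hypothesis.

Let $D\le\Delta\cap\overline{K}$ be non-abelian. Its normal subgroup $D\cap\ker\widehat{\varphi}$ contains $[D,D]$, so it is non-abelian. By Corollary~\ref{cor:fixed}(1) and (3), it suffices to find a fixed point for each finitely generated non-abelian subgroup $D_1\le D\cap\ker\widehat{\varphi}$.

In both cases of Theorem~\ref{thm:hnn}, there are a finite-index subgroup $D_2\le D_1$ and an element $x\in\overline{K}$ with
\[
xD_2x^{-1}\le K^+\cap\ker\widehat{\varphi}.
\]
(In the first case, take $D_2=D_1\cap\overline{A}$ and $x=1$.) An element of $K^+\cap\ker\widehat{\varphi}$ is a finite word in $\overline{A}$ and $t^{\pm1}$ with exponent sum zero in $t$. It is thus a finite product of elements of the groups $t^i\overline{A}t^{-i}$, and lies in some $\overline{A_n}$. As $D_2$ is finitely generated, $xD_2x^{-1}\le\overline{A_n}$ for a single $n$. Since $D_2$ is non-abelian and $A_n$ is absorbing, $D_2$ has a fixed point. By Corollary~\ref{cor:fixed}(2), so does $D_1$.
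\end{proof}

\begin{proposition}\label{prop:into}
Suppose that $M_\Gamma$ fibers over the circle and that $\Gamma$ surjects onto a non-abelian free group. Then $\Delta$ is conjugate into $\Gamma$.
\end{proposition}

\begin{proof}
Let $\varphi:\Gamma\to\Z$ be a surjection whose kernel is the fundamental group of a fiber surface. Let $\psi:\Gamma\to\Z$ be a surjection that factors through a non-abelian free quotient $F$. Then $\ker\psi$ is not finitely generated, since it maps onto $\ker(F\to\Z)$.

No virtual fiber lies in $\ker\psi$. Otherwise, with $K_1$ and $\Gamma_1$ as in the definition, $\psi$ would induce a non-zero, hence injective, map $\Gamma_1/K_1\cong\Z\to\Z$. Then $K_1=\Gamma_1\cap\ker\psi$ would be a finitely generated subgroup of finite index in $\ker\psi$.

This has two consequences. First, by Theorem~\ref{thm:special}(2), every finitely generated subgroup of $\ker\psi$ is a virtual retract of $\Gamma$. Second, $\psi$ does not vanish on the surface group $\ker\varphi$. So $\ker\varphi\cap\ker\psi$ has infinite index in that surface group, and is free.

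By Lemma~\ref{lem:free}, every finitely generated subgroup of $\ker\varphi\cap\ker\psi$ is absorbing. By Lemma~\ref{lem:step}, applied to restrictions of $\varphi$, so is every finitely generated subgroup of $\ker\psi$. By Lemma~\ref{lem:step} applied to $\psi$, the group $\Gamma$ is absorbing. Since $\overline{\Gamma}=G$, it follows that $\Delta$ fixes a point of $G/\Gamma$.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:genuine}]
Let $\Gamma$ and $\Delta$ be lattices, possibly with torsion. Use the given isomorphism to identify their completions with one group $G$. We must show that $\Gamma$ and $\Delta$ are conjugate in $G$.

Torsion-freeness and the two hypotheses of Proposition~\ref{prop:into} pass to finite-index subgroups. By Theorem~\ref{thm:special}(1), there is thus an open normal subgroup $U$ of $G$ such that $\Gamma_0=\Gamma\cap U$ and $\Delta_0=\Delta\cap U$ both have all three properties. Applying Proposition~\ref{prop:into} in both directions gives $g,h\in U$ with
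\[
\Gamma_0\le g\Delta_0g^{-1}\le h\Gamma_0h^{-1}.
\]
Proposition~\ref{prop:unique} gives $h\in\Gamma_0$. Hence $\Gamma_0=g\Delta_0g^{-1}$.

The same proposition gives $N_U(\Gamma_0)=\Gamma_0$, where $N$ denotes the normalizer. Since $\Gamma$ normalizes $\Gamma_0$ and $G=\Gamma U$, we obtain
\begin{equation}\label{eq:normalizer}
N_G(\Gamma_0)=\Gamma.
\end{equation}
Likewise $N_G(\Delta_0)=\Delta$. Therefore $\Gamma=g\Delta g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Theorem~\ref{thmA} follows from Fact~\ref{fact} and Theorem~\ref{thm:genuine}. The case $\Delta=\Gamma$ of Theorem~\ref{thm:genuine} says that $\Out(\Gamma)\to\Out(\widehat{\Gamma})$ is surjective. For injectivity, suppose that $f\in\Aut(\Gamma)$ and $\widehat{f}=\Inn_g$ with $g\in\widehat{\Gamma}$. Take $U$ as above. Then $g$ normalizes $\Gamma$ and $U$, and hence $\Gamma_0$. By \eqref{eq:normalizer}, $g\in\Gamma$, so $f$ is inner.
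\end{proof}

\begin{remark}
The last two proofs use only that $\Gamma$ and $\Delta$ have finite-index subgroups isomorphic to lattices. They apply unchanged to all such groups, and in particular to lattices in the full isometry group of $\HH$. Such finite extensions are also treated in \cite{Xu26}.
\end{remark}

\end{document}
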